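\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{dem}{\vskip 2mm\noindent\textbf{Proof:}}{\hfill$\square$\vskip 2mm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\diam}{\mathrm{diam}\,}

\title{A percolation dichotomy and exponential decay\\ for stopped germ-grain models}
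\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stopped germ-grain model, each point of a Poisson process emits finitely many random continuous branches, and all of them freeze as soon as one hits another grain. We determine which planar models percolate, when the free grains are unbounded, have zero area and have displacements with moments of all orders. If no finite system of grains can stop itself, every component is unbounded. Otherwise every component is bounded and the cluster size has moments of all orders. If moreover the displacements have an exponential moment, the cluster diameter has an exponential tail. No assumption on loops at small scales is made. The method works in all dimensions. It gives the absence of percolation, with exponential decay, for the Brownian model in $\R^3$, and it shows that under our moment assumption percolation never occurs at a finite time. The main tool is a theorem of exponential decay for outdegree-one graphs which are stable under the deletion of vertices.
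\end{abstract}

\section{Introduction}

Let a segment grow from each point of a planar Poisson process, in a uniform direction and with a random velocity $V$, until its tip touches another segment. Daley, Ebert and Last \cite{DEL} constructed such a system for constant velocity and conjectured that it has no unbounded connected component. Hirsch \cite{Hirsch} proved this for one-sided segments parallel to the axes. Coupier, Dereudre and Le Stum treated uniform directions, first with bounded velocities \cite{CDL1} and then when $\E(e^{V^s})<\infty$ for some $s>1$ \cite{CDL2}.

The article \cite{CDL2} also introduced general stopped germ-grain models, in which the segment is replaced by a finite family of random paths. It conjectured that a large class of them do not percolate, a question which goes back to the lilypond model of H\"aggstr\"om and Meester \cite{HM}. Some condition is needed. Each stopped grain points to the grain it has hit, so a finite cluster of stopped grains contains a loop, and some models have no loops. The best general result is due to Coupier, Dereudre and Gou\'er\'e \cite{CDG}. They consider planar grains with one branch and a finite second moment, Brownian motion included. They rule out percolation provided that loops surrounding a point can form in arbitrarily small balls and in arbitrarily short times.

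Three questions remain. Is the mere possibility of a loop enough? How large are the clusters? What happens in space, where a loop of curves surrounds nothing? On the second question, Hirsch observes that his method gives an exponential tail for the length of a forward path in the axis-parallel model, and Basdevant et al.\ \cite{BCGT} prove exponential tails for nearest neighbor walks. The proofs in \cite{CDL1,CDL2,CDG} argue by contradiction and provide no rate. To our knowledge, even the finiteness of the mean cluster size was unknown for isotropic segments with constant velocity.

We answer these questions for grains whose displacement at each time has moments of all orders. In the plane, \emph{the model percolates if and only if loops are impossible}. When they are possible, the cluster size has all its moments, and the cluster diameter has an exponential tail as soon as the displacements have one (Theorem \ref{theo:plane}). For line segments, exponential decay holds exactly when $V$ has an exponential moment. The Brownian model in $\R^3$ does not percolate and also enjoys exponential decay (Corollary \ref{coro:models}). Finally, the same bounds hold at any finite time, in any dimension, whether or not loops exist (Theorem \ref{theo:finite}). Our moment assumption is stronger than that of \cite{CDG}, so we do not recover their result for heavy-tailed grains. Our constants are also very poor.

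The earlier proofs insert a tiny loop in front of a grain, just before its impact, so that no other grain notices the change. If loops are large or slow to form, room must be made for them. Removing grains releases others, and the resulting cascade may divert the very path that one wants to stop. We therefore insert nothing, and we do not try to stop the path. We show that a bounded number of well-chosen deletions always creates a \emph{confluence}: either a long path dies, or two long paths merge. Moreover these paths stay close to the part of the original path that has been preserved. As with the trifurcations of Burton and Keane \cite{BK}, there is room for few confluences along a path, and this forces long paths to be unlikely. Deletions were used by Jahnel and T\'obi\'as \cite{JT} to exclude percolation in graphs of degree at most two whose edges survive the removal of other vertices. Our graphs have neither of these properties.

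Section \ref{sec:model} describes the models and Section \ref{sec:results} states the results. Section \ref{sec:existence} constructs the dynamics. Section \ref{sec:discrete} contains the deletion argument, which is purely discrete and can be read on its own. Section \ref{sec:continuum} applies it to germ-grain models.

\section{The stopped germ-grain model}\label{sec:model}

\subsection{The germ-grain model}

Let $d\ge2$. A \textbf{mark} consists of an integer $K\ge1$ and continuous paths $Y_1,\dots,Y_K:\R_+\to\R^d$ started at $0$, called \textbf{branches}. A \textbf{grain} $x$ is a \textbf{germ} $\xi_x\in\R^d$ together with a mark. We write
\[
H(x,t)=\{\xi_x+Y_i(t):i\le K\},\qquad G(x,t)=\bigcup_{s\le t}H(x,s),\qquad \rad(x,t)=\max_{i\le K}\sup_{s\le t}|Y_i(s)|,
\]
and $G(x,\infty)=\bigcup_tG(x,t)$. Fix a probability measure $\mathcal L$ on marks and put $\nu=\Leb\otimes\mathcal L$. The germ-grain model is a Poisson process $\X$ with intensity $\lambda\nu$, where $\lambda>0$. We write $\rad(t)$ for the radius of a mark with law $\mathcal L$. Throughout the paper we assume:
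\begin{itemize}
\item[(A)] $\E(K^2)<\infty$, the range of each branch is a.s.\ Lebesgue-null, and $\E(\rad(t)^q)<\infty$ for all $t,q>0$.
\end{itemize}
Exponential bounds will require the additional condition:
\begin{itemize}
\item[(Exp)] for each $t>0$ there is $\alpha>0$ such that $\E(e^{\alpha\,\rad(t)})<\infty$.
\end{itemize}
The grains are \textbf{unbounded} if $\rad(t)\to\infty$ a.s. We assume no isotropy and no independence between branches. Open Euclidean balls are denoted by $B(z,r)$. The letters $c,C$ denote positive constants which may change from line to line. We refer to \cite{LP} for the Mecke formula.

\subsection{Examples}

\textbf{Line segment models (Models 1 and 2).} Here $d=2$. Let $U$ be a uniform unit vector and let $V>0$ be an independent variable with moments of all orders. Model 1 has the single branch $t\mapsto tVU$. Model 2 has the two branches $t\mapsto\pm tVU$.

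\medskip\noindent
\textbf{Brownian model (Model 3).} Here $d\ge2$ and $\E(K^2)<\infty$. Given $K$, the branches are independent Brownian motions.

\medskip\noindent
\textbf{A model without fast loops (Model 4).} Here $d=2$ and $K=1$. Until time $1$ the branch moves at unit speed along $e_1$ or $e_2$, chosen by a fair coin. It then continues as a Brownian motion. If $x$ hits $y$ and both stop before time $1$, the final position of $y$ dominates that of $x$ in each coordinate. A loop completed before time $1$ would thus require two tips to collide, which has probability zero. Hence the loop assumption of \cite{CDG} fails.

\medskip
All four models satisfy (A) and have unbounded grains. Models 3 and 4 satisfy (Exp), by a union bound over the branches.

\subsection{Stopped grains and traps}

We use the static description of the dynamics, as in \cite{DL,CDL2,CDG}.

\begin{defin}
A \textbf{lifetime function} of a set $\varphi$ of grains is a map $f:\varphi\to[0,\infty]$ such that, for all $x\in\varphi$,
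\begin{equation}\label{eq:life}
f(x)=\inf\big\{t\ge0:\ H(x,t)\cap G(y,t\wedge f(y))\ne\emptyset\text{ for some }y\in\varphi\setminus\{x\}\big\}.
\end{equation}
We say that $x$ \textbf{hits} $y\ne x$ if $f(x)<\infty$ and this intersection is non-empty at $t=f(x)$.
\end{defin}

\begin{prop}\label{prop:exist}
Almost surely, every subset $\varphi$ of $\X$ has a unique lifetime function $f_\varphi$, and each grain of $\varphi$ with finite lifetime hits exactly one grain of $\varphi$.
\end{prop}

For $\varphi=\X$ and $d=2$, existence and uniqueness results appear in \cite{CDL2,CDG}. We need all subsets at once, and give the proof in Section \ref{sec:existence}. Set
\[
\Sigma(\varphi)=\bigcup_{x\in\varphi}G(x,f_\varphi(x)),\qquad \Sigma=\Sigma(\X),\qquad \Sigma_t=\bigcup_{x\in\X}G(x,t\wedge f_\X(x)).
\]
The model \textbf{percolates} if $\Sigma$ has an unbounded connected component. The \textbf{forward set} $\For(x)$ consists of $x$, the grain it hits in $\X$, the grain hit by that one, and so on.

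\begin{defin}
A \textbf{trap} is a finite non-empty set of grains in which, when it is grown alone, all lifetimes are finite. The model \textbf{admits traps} if, for some $n$, the $n$-tuples forming a trap have positive $\nu^{\otimes n}$-measure.
\end{defin}

If a subset of $\varphi$ contains all the grains hit by its elements, then by \eqref{eq:life} the restriction of $f_\varphi$ is its lifetime function. So a loop, that is, a cycle of grains each hitting the next, is a trap. Conversely every trap contains a loop. Admitting traps therefore means that loops are possible. This condition involves finitely many grains and does not depend on $\lambda$.

\section{Results}\label{sec:results}

\subsection{The dichotomy and the decay of clusters}

\begin{defin}
Let $\Xi$ be $\Sigma$ or $\Sigma_t$, and let $\mathscr C$ be the union of the connected components of $\Xi$ which meet $B(0,1)$. We call $\Xi$ \textbf{strongly subcritical} if:
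\begin{itemize}
\item[$(i)$] $\diam\mathscr C$ and the number of germs in $\mathscr C$ have finite moments of all orders;
\item[$(ii)$] when {\rm(Exp)} holds, $\P(\diam\mathscr C\ge n)\le Ce^{-cn}$ for all $n$.
\end{itemize}
\end{defin}

Here is the main result.

\begin{theo}\label{theo:plane}
Let $d=2$. Assume {\rm(A)} and that the grains are unbounded.
\begin{itemize}
\item[$(a)$] If the model does not admit traps, a.s.\ every component of $\Sigma$ is unbounded.
\item[$(b)$] If it admits traps, $\Sigma$ is strongly subcritical. In particular it a.s.\ does not percolate.
\end{itemize}
\end{theo}

In higher dimension a curve may be too thin to hit traps, so we add a hypothesis which excludes this. Given $n_0,t_0,r_0$, let $\mathcal T$ be the family of traps $L$ with $n_0$ grains and lifetimes at most $t_0$, such that $\bigcup_{x\in L}G(x,t_0)$ is connected and has diameter at most $r_0$. If the model admits traps, one of these families has positive measure. For a compact set $F$, let
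\[
\capa(F)=\nu^{\otimes n_0}\big(\{L\in\mathcal T:\Sigma(L)\cap F\ne\emptyset\}\big).
\]
Let $G_n$ be the trace of a grain with germ $0$ and law $\mathcal L$, grown freely until its radius reaches $n$.

\begin{defin}\label{def:visible}
A model with unbounded grains has \textbf{visible traps} if there are $n_0,t_0,r_0$ and $c_0>0$ with the following property. For all large $n$, with probability at least $1-e^{-c_0n}$, at least $c_0n$ integers $j\in[1,n-1]$ admit a point $p$ with $|p|=j$ and $\capa(G_n\cap\overline B(p,1))\ge c_0$.
\end{defin}

\begin{theo}\label{theo:visible}
Let $d\ge2$ and assume {\rm(A)}. If the model has visible traps, $\Sigma$ is strongly subcritical.
\end{theo}

\begin{theo}\label{theo:finite}
Let $d\ge2$ and assume {\rm(A)}. For every $t<\infty$, $\Sigma_t$ is strongly subcritical.
\end{theo}

\begin{coro}\label{coro:models}
The set $\Sigma$ is strongly subcritical in Models 1, 2 and 4, and in Model 3 for $d\in\{2,3\}$. In Models 1 and 2, $\diam\mathscr C$ has an exponential tail if and only if $\E(e^{\alpha V})<\infty$ for some $\alpha>0$.
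\end{coro}

For $d\ge4$ independent Brownian paths with distinct starting points do not meet. Thus the Brownian model percolates exactly when $d\ge4$.

Theorems \ref{theo:visible} and \ref{theo:finite} are proved in Section \ref{sec:continuum}. We deduce the other two statements now.

\begin{dem} \textbf{(of Theorem \ref{theo:plane}).}
$(a)$ By the Mecke formula, a.s.\ no subset of $\X$ is a trap. So each forward set is infinite or contains a grain which never stops. In both cases its trace is connected and unbounded.

$(b)$ We show that traps are visible. Call \emph{chord} of a trap the difference of two points lying in the same stopped grain. Suppose all the chords of a trap are parallel, and let $x$ hit $y$. These two stopped grains lie on one line and at least one of them is not a point. Hence $\xi_x-\xi_y$ is parallel to a non-zero value taken at a rational time by a branch of $x$ or $y$. This is a null condition. We may therefore choose $\mathcal T$ and $\delta>0$ such that the set $\mathcal T'$ of traps in $\mathcal T$ having two chords $u,v$ with $|\det(u,v)|\ge\delta$ has positive measure.

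Let $\alpha:[0,1]\to\R^2$ be a path such that $e=\alpha(1)-\alpha(0)$ has length $1$, and let $L\in\mathcal T'$. Since
\[
|\det(u,v)|\le|u|\,|\det(e,v)|+|v|\,|\det(e,u)|,
\]
one of the two chords, say $u$, satisfies $|\det(e,u)|\ge\delta/(2r_0)$. Take a path $\beta$ in $\Sigma(L)$ with $\beta(1)-\beta(0)=u$. The map $(s,t)\mapsto\alpha(s)-\beta(t)$ induces a map from $\R^2/\Z^2$ to $\R^2/(\Z e+\Z u)$. It is homotopic to an affine bijection, so it is onto. Hence the set $\{\alpha(s)-\beta(t):s,t\in[0,1]\}$ has area at least $\delta/(2r_0)$. The translate of $\Sigma(L)$ by any vector of this set meets $\alpha$. Integrating over the traps of $\mathcal T'$ modulo translations gives $\capa(\alpha([0,1]))\ge c$, uniformly in $\alpha$.

Some branch of $G_n$ reaches distance $n$. For $j\le n-1$, let $p$ be its first point with $|p|=j$. The part of the branch from $p$ to $\partial B(p,1)$ is a path $\alpha$ as above. So Definition \ref{def:visible} is satisfied and Theorem \ref{theo:visible} applies.
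\end{dem}

\begin{dem} \textbf{(of Corollary \ref{coro:models}).}
\emph{Segments.} Let $A_0A_1A_2$ be an equilateral triangle, with indices modulo $3$. Start grain $i$ at $A_i-\frac14(A_{i+1}-A_i)$ in the direction of $A_{i+1}$, with a common positive velocity from the support of $V$. In both models grain $i$ hits grain $i+1$ at $A_{i+1}$. The loop persists under small perturbations, so Theorem \ref{theo:plane}$(b)$ applies. If $V$ has an exponential moment, (Exp) holds.

Conversely, fix $v>0$. Count the grains with germ in $B(0,1)$ and velocity at least $vn$ whose trace up to radius $n$ avoids $G(y,1/v)$ for every other grain $y$. Such a grain reaches radius $n$. The Mecke formula and the Cauchy--Schwarz inequality give
\[
\lambda\pi\,\P(V\ge vn)\,e^{-4\lambda n\E(V)/v}\le C\,\P(\diam\mathscr C\ge n)^{1/2}.
\]
If the right side decays exponentially, a large $v$ shows that $V$ has an exponential tail.

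\emph{Brownian branches.} We use three classical facts, valid for $d\in\{2,3\}$ (see \cite[Chapters 8 and 9]{MP}). Two independent Brownian paths intersect with positive probability. Almost surely every non-trivial Brownian arc is non-polar. A non-polar compact set is hit with positive probability from any starting point.

Grow two grains alone; in Model 4, take their germs more than $2$ apart. With positive probability one of them stops. If the other is still alive at that time, it later hits the first with positive probability, by the strong Markov property. So Models 3 and 4 admit traps, which settles the case $d=2$.

Let $d=3$ and fix $\mathcal T$ of positive measure. Let $W$ be the range of a Brownian motion started at $0$ and stopped on the unit sphere. For almost every $L\in\mathcal T$ the set $\Sigma(L)$ is non-polar, and thus $\int\P((z+W)\cap\Sigma(L)\ne\emptyset)\,dz>0$. Indeed, otherwise the Markov property at rational times would show that Brownian motion never hits $\Sigma(L)$ at a positive time. By Fubini's theorem, $\P(\capa(W)\ge c)\ge c$ for some $c>0$. Now consider the pieces of one branch which start at its first visit to $\partial B(0,j)$ and end when it has moved by $1$, for $j\ge1$. They are translates of independent copies of $W$. A binomial deviation bound and a union bound over the branches show that traps are visible.
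\end{dem}

\subsection{Outdegree-one graphs stable under deletion}

Let $\mathcal H$ be a locally finite graph with countable vertex set $\mathcal V$. For a vertex or a set of vertices $F$, let $\B(F,r)$ be the set of vertices at graph distance at most $r$ from $F$.

\begin{defin}\label{def:stable}
A \textbf{rule} assigns to each $\omega\subset\mathcal V$ a map $h_\omega:\omega\to\omega$ with $h_\omega(x)\in\B(x,1)$. Given $\omega'\subset\omega$, a vertex $y\in\omega'$ is \textbf{released} if $h_\omega(y)\notin\omega'$. The rule is \textbf{stable} if, for all $\omega'\subset\omega$ and $x\in\omega'$,
\[
\B(x,1)\text{ contains no released vertex}\quad\Longrightarrow\quad h_{\omega'}(x)=h_\omega(x).
\]
\end{defin}

Fixed points are allowed. Note that a stable rule is local:
\begin{equation}\label{eq:local}
h_\omega(x)=h_{\omega\cap\B(x,2)}(x).
\end{equation}
We consider a random set $\omega\subset\mathcal V$ with two properties, where $\beta\ge1$ is a constant.
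\begin{itemize}
\item[(D)] For all finite sets $S\subset F'\subset F$, we have $\P(\omega\cap F=F')\le\beta^{\#S}\,\P(\omega\cap F=F'\setminus S)$.
\item[(I)] The restrictions of $\omega$ to sets at pairwise distance at least $2$ are mutually independent.
\end{itemize}
Given $D\ge1$, put $g(x)=\sup_{r\ge1}r^{-D}\,\#\B(x,r)$.

\begin{theo}\label{theo:discrete}
For all $\beta,D,\gamma\ge1$ there are $c,C>0$ with the following property. Take any graph $\mathcal H$, any stable rule, any $\omega$ satisfying {\rm(D)} and {\rm(I)}, and any vertex $o$. Writing $x_i=h_\omega^i(o)$, we have for all $n$
\[
\P\Big(o\in\omega,\ \ x_0,\dots,x_{n-1}\text{ are distinct},\ \ \sum_{i<n}g(x_i)\le\gamma n\Big)\le Ce^{-cn}.
\]
\end{theo}

For example, under Bernoulli site percolation with any parameter $p<1$ on a transitive graph of polynomial growth, the orbit lengths of every stable rule have exponential tails.

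\section{Proof of Proposition \ref{prop:exist}}\label{sec:existence}

A \textbf{descending chain} is a sequence of distinct grains $x_1,x_2,\dots$, together with times $t_1\ge s_2\ge t_2\ge s_3\ge\cdots$, such that $H(x_i,t_i)\cap H(x_{i+1},s_{i+1})\ne\emptyset$ for consecutive grains. This is a variant of a notion from \cite{DL}. The next lemma uses the time slicing of \cite{CDL2}, which in turn builds on \cite{Hall}.

\begin{lem}\label{lem:chains}
Let $T<\infty$, and consider descending chains of $\X$ with $t_1\le T$.
\begin{itemize}
\item[$(i)$] A.s., for each $x\in\X$, only finitely many grains lie on such chains starting at $x$.
\item[$(ii)$] The probability that such a chain has $n$ grains, all with germs in a given Borel set $\Lambda$, is at most $C\,\Leb(\Lambda)e^{-cn}$.
\end{itemize}
\end{lem}

\begin{dem}
By (A), a.s.\ each bounded set meets finitely many of the sets $G(x,T)$. In particular the infimum in \eqref{eq:life} is attained when it is finite.

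Partition $[0,T]$ into $m$ intervals of equal length. For each interval $I$, join two grains if the sets $\bigcup_{t\in I}H(\cdot,t)$ intersect. Given $\epsilon\le1$, call a mark \emph{big} if one of its branches has diameter larger than $\epsilon$ on one of the intervals, and set
\[
w=\epsilon^{d/2}K+\epsilon^{-d/2}(1+\rad(T))^d\,\1_{\text{big}}.
\]
During $I$, a grain which is not big stays in $K$ balls of radius $\epsilon$. So for two marks with weights $w,w'$, the relative positions at which they are joined have volume at most $C_d\,ww'$. Choose $\epsilon$, then $m$, so that $\lambda C_d\E(w^2)\le1/2$. By the Mecke formula, the graph of $I$ has on average at most $\lambda\Leb(\Lambda)2^{1-n}$ self-avoiding paths of $n$ grains with first germ in $\Lambda$. Hence its components are a.s.\ finite.

In a descending chain, fewer than $m$ links have $t_i$ and $s_{i+1}$ in different intervals. The other links form at most $m$ runs, each of which is a self-avoiding path in one of our graphs. Both claims follow.
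\end{dem}

\begin{lem}\label{lem:disagree}
A.s.\ the following holds. Let $\varphi'\subset\varphi\subset\X$ have lifetime functions $f'$ and $f$, and let $x\in\varphi'$ satisfy $f(x)\ne f'(x)$. Then there is a descending chain $x=x_1,\dots,x_n$ such that:
\begin{itemize}
\item for $i<n$, we have $x_i\in\varphi'$, $f(x_i)\ne f'(x_i)$ and $t_i=f(x_i)\wedge f'(x_i)$;
\item $x_n\in\varphi\setminus\varphi'$, and $x_{n-1}$ hits $x_n$ in $\varphi$;
\item each $s_i$ is at most the lifetime of $x_i$ in one of the two systems.
\end{itemize}
\end{lem}

\begin{dem}
In the system where $x_i$ stops at time $t_i$, it hits a grain $x_{i+1}$. It does so at a point of $H(x_{i+1},s_{i+1})$, where $s_{i+1}$ is at most $t_i$ and at most the lifetime of $x_{i+1}$ in that system. If $x_{i+1}\notin\varphi'$ we are done. Otherwise, since $x_i$ survives beyond $t_i$ in the other system, the lifetime of $x_{i+1}$ there is some $t_{i+1}<s_{i+1}$, and we continue. The $t_i$ decrease strictly, so the grains are distinct. The construction ends by Lemma \ref{lem:chains}.
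\end{dem}

\begin{dem} \textbf{(of Proposition \ref{prop:exist}).}
Uniqueness is the case $\varphi'=\varphi$ of Lemma \ref{lem:disagree}. A finite set has a lifetime function: run the grains until the first hit, freeze those which hit at that time, and repeat. For general $\varphi$, let $f_n$ be the lifetime function of the grains with germs in $B(0,n)$. By the two lemmas, $f_n(x)\wedge T$ is eventually constant for all $x$ and $T$. By local finiteness the limit satisfies \eqref{eq:life}.

It remains to exclude double hits. For $x\ne y$ and $q\ge0$, put
\[
\phi_{xy}(q)=\inf\{t:H(x,t)\cap G(y,t\wedge q)\ne\emptyset\}.
\]
Start from the non-negative rationals and the first time at which $H(x,t)$ meets $H(y,t)$, and apply $\phi_{xy}$ and $\phi_{yx}$ repeatedly. Let $\mathcal Q_{xy}=\mathcal Q_{yx}$ be the countable set of finite times so obtained. Since branches have null range, the Mecke formula shows that a.s.
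\begin{equation}\label{eq:generic}
H(x,t)\cap G(z,\infty)=\emptyset\qquad\text{for all distinct }x,y,z\in\X\text{ and all }t\in\mathcal Q_{xy}.
\end{equation}
It is thus enough to show that $f(x)\in\mathcal Q_{xy}$ whenever $x$ hits $y$, where $f=f_\varphi$.

Suppose this fails for $(x,y)$. Let the hit occur at a point of $H(y,s)$ with $s\le f(x)\wedge f(y)$. Then $f(x)=\phi_{xy}(q)$ for every $q\in[s,f(y)]$, so $s=f(y)\notin\mathcal Q_{xy}$. Also $f(y)<f(x)$, since otherwise $f(x)$ would be the first time at which $H(x,t)$ meets $H(y,t)$. Let $y$ hit $y'$. If $f(y)$ belonged to $\mathcal Q_{yy'}$, then \eqref{eq:generic} would force $y'=x$, because $H(y,f(y))$ meets $G(x,\infty)$. This is impossible as $f(y)\notin\mathcal Q_{xy}$. So the claim also fails for $(y,y')$. Iterating produces an infinite descending chain, a contradiction.
\end{dem}

\section{Proof of Theorem \ref{theo:discrete}}\label{sec:discrete}

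\subsection{Sketch of the proof}

Step 1 shows that a finite set $N$ contains at most $\#N/L$ confluences between trees of size $L$. In Step 2 we cut an orbit at a vertex $x$ by deleting vertices within distance about $a$ of $x$. This creates a confluence between trees of size $L$ which lie near the orbit, where $L$ is as large as we wish compared with $a$. The cut preserves the beginning of the orbit, provided that the orbit did not pass near $x$ much earlier. In Step 3 we consider orbits with few such returns. They offer many more places to cut than there are confluences, so they are very unlikely. Step 4 shows that every long orbit has few returns at one of finitely many scales, and ends with a Peierls argument.

\subsection{Confluences are sparse (Step 1)}

Fix $\omega$, a finite set $N\subset\mathcal V$ and $L\ge1$. The \emph{ancestors} of $y\in\omega\cap N$ are the vertices of $\omega\cap N$, including $y$, whose orbit reaches $y$ without leaving $N$. We call $y$ \textbf{heavy} if it has at least $L$ ancestors. An \textbf{$(N,L)$-confluence} of $\omega$ is a vertex of $N$ with two distinct heavy preimages under $h_\omega$. A fixed point counts as one of its own preimages. A confluence remains one when $N$ is enlarged.

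\begin{lem}\label{lem:sparse}
There are at most $\#N/L$ such confluences.
\end{lem}

\begin{dem}
The image of a heavy vertex is heavy if it lies in $N$. In the directed graph induced on the heavy vertices, the average in-degree is at most $1$. So there are no more confluences than heavy vertices of in-degree $0$. If two distinct heavy vertices share an ancestor, one of them is an ancestor of the other, and the latter has positive in-degree. Hence the heavy vertices of in-degree $0$ have disjoint sets of ancestors.
\end{dem}

\subsection{Deletions create a confluence (Step 2)}

The following deterministic statement is the key to the paper.

\begin{prop}\label{prop:surgery}
Let $\kappa\ge1$ and $1\le a_1<\dots<a_{J+1}$ be integers, where $J=\kappa(\kappa+2)+1$. Let $\Gamma=\{x_0,\dots,x_i\}\subset\omega$ consist of distinct vertices with $x_{l+1}=h_\omega(x_l)$, and write $x=x_i$. Assume that $\#\B(x,2)\le\kappa$, and that $x_l\in\B(x,2)$ only if $l\ge a_J$. Then there are $j\le J$ and a set $S\subset(\omega\setminus\Gamma)\cap\B(x,a_j+2)$ such that $\omega'=\omega\setminus S$ satisfies:
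\begin{itemize}
\item[$(i)$] $h_{\omega'}=h_\omega$ on $\Gamma\setminus\B(x,1)$;
\item[$(ii)$] $\B(x,2)$ contains a $\big(\B(\Gamma,\kappa+2),\,a_{j+1}-a_j\big)$-confluence of $\omega'$.
\end{itemize}
\end{prop}

\begin{dem}
Write $h=h_\omega$, $Z=\omega\cap\B(x,2)$ and $N_k=\B(\Gamma,k)$ for $2\le k\le\kappa+3$. A \emph{$k$-walk} of length $m\ge0$ is a sequence $y_0,\dots,y_m$ in $\omega\cap N_k$ such that $y_l\ne x$ and $h(y_l)=y_{l+1}$ for all $l<m$. Repetitions are allowed. Let $\dep_k(y)\in[0,\infty]$ be the supremum of the lengths of the $k$-walks ending at $y$.

\medskip\noindent\emph{Choice of the scales.}
The numbers $\dep_k(z)$, for $z\in Z$ and $2\le k\le\kappa+3$, take fewer than $J$ values. Choose $j\le J$ such that none of them lies in $[a_j,a_{j+1})$, and put $L=a_{j+1}-a_j$. The $\kappa+2$ sets
\[
Z_k=\{z\in Z:\dep_k(z)\ge a_j\}
\]
increase with $k$, and $\#Z\le\kappa$. So we can fix $k\le\kappa+2$ with $Z_k=Z_{k+1}$.

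\medskip\noindent\emph{The deletion.}
Let $S$ be the set of vertices which lie on a $(k+1)$-walk ending in $Z\setminus Z_k$. Such walks have length less than $a_j$. Hence $S\subset\B(x,a_j+2)$ and, by concatenation,
\begin{equation}\label{eq:shallow}
\dep_{k+1}(v)<a_j\qquad\text{for all }v\in S.
\end{equation}
In particular $\omega'\cap\B(x,2)=Z_k$. A walk which starts in $\Gamma$ stays in $\Gamma$, because it cannot continue past $x$. Moreover $\Gamma\cap Z\subset Z_k$, because $\dep_k(x_l)\ge l$. Therefore $S\cap\Gamma=\emptyset$ and $x\in Z_k$.

Write $h'=h_{\omega'}$. If $y\in\omega\cap N_{k+1}$, $y\ne x$ and $h(y)\in S$, then $y\in S$. So $x$ is the only vertex of $N_{k+1}$ that can be released. By stability,
\begin{equation}\label{eq:same}
h'=h\qquad\text{on }(\omega'\cap N_k)\setminus\B(x,1).
\end{equation}
This proves $(i)$.

\medskip\noindent\emph{Incoming paths.}
For each $y\in\omega\cap N_k$ with $\dep_k(y)\ge1$, choose $\pi(y)\in(\omega\cap N_k)\setminus\{x\}$ with $h(\pi(y))=y$ and $\dep_k(\pi(y))=\dep_k(y)-1$. Local finiteness makes this possible also when the depth is infinite. The map $\pi$ is injective.

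Let $z\in Z_k$. Then $\dep_k(z)\ge a_{j+1}$, so $\pi(z),\dots,\pi^L(z)$ are defined and have depth at least $a_j$. By \eqref{eq:shallow} they belong to $\omega'\cap N_k$. We build two subsets $U$ and $I$ of $\omega'\cap N_k$. Start with $U=Z_k$ and $I=\emptyset$, and treat each $z\in Z_k$ as follows.
\begin{itemize}
\item If one of $\pi(z),\dots,\pi^L(z)$ lies in $\B(x,2)$, hence in $Z_k$, add to $U$ the terms which precede the first such one.
\item Otherwise, add $\pi(z)$ to $I$.
\end{itemize}
In the second case the $L$ terms are distinct, since by injectivity a repetition would make one of them equal to $z$. By \eqref{eq:same}, every vertex of $I$ is therefore heavy for $(\omega',N_k,L)$. The sets $U$ and $I$ are disjoint: the $\pi$-orbit of a vertex of $U$ meets $\B(x,2)$ in fewer than $L$ steps, and that of a vertex of $I$ does not. By construction,
\[
I\subset\pi(U)\subset(U\cup I)\setminus\{x\}.
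\]

\medskip\noindent\emph{There are more entrances than exits.}
Let $Y=\pi(U)\cup\{x\}$ and $O=U\setminus Y$. We have $I\subset Y\subset U\cup I$ and $\#Y=\#U+1$. Hence
\[
\#O=\#I-1.
\]
Next, $h'(Y)\subset U$. Indeed, if $y\in Y\cap\B(x,1)$ then $h'(y)\in\omega'\cap\B(x,2)=Z_k$. Any other $y\in Y$ equals $\pi(u)$ for some $u\in U$, and then $h'(y)=u$ by \eqref{eq:same}.

Follow the $h'$-orbit of each vertex of $I$ for as long as it stays in $Y$, and let $Q\subset Y$ be the set of vertices visited. They are all heavy for $(\omega',N_k,L)$. The map $h'$ sends $Q$ into $(Q\setminus I)\cup O$, which has $\#Q-1$ elements. So two distinct vertices of $Q$ have the same image, and this image is a confluence. Since $h'$ is injective on $Y\setminus\B(x,1)$, one of the two vertices lies in $\B(x,1)$. The confluence thus lies in $\B(x,2)$, which proves $(ii)$.
\end{dem}

\subsection{Regular orbits are short (Step 3)}

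Let $b\ge1$ be an integer and let $x_0,\dots,x_{n-1}$ be distinct vertices. An index $i$ is a \emph{$b$-return} if $x_l\in\B(x_i,2)$ for some $0\le l\le i-b$. The sequence is \textbf{$b$-regular} if, for every $m\le n$,
\[
\sum_{i<m}g(x_i)\le10\gamma m\qquad\text{and}\qquad\#\{i<m:\ i\text{ is a $b$-return}\}\le m/10.
\]
Let $\mathcal R^b_n(o)$ be the event that $o\in\omega$ and that the first $n$ terms of its orbit are distinct and form a $b$-regular sequence. These events decrease with $n$. By \eqref{eq:local}, $\mathcal R_n^b(o)$ depends only on $\omega\cap\B(o,n)$.

\begin{prop}\label{prop:regular}
For every $q$ we have $\P(\mathcal R^b_n(o))\le Cn^{-q}$, where $C$ depends only on $q,b,\beta,D,\gamma$.
\end{prop}

\begin{dem}
Write $\mathcal R_n=\mathcal R^b_n(o)$ and fix $\epsilon>0$. It suffices to show that $\P(\mathcal R_{2n})\le\epsilon\,\P(\mathcal R_n)$ for all $n$ above a threshold depending only on $\epsilon,b,\beta,D,\gamma$. We replace $\omega$ by $\omega\cap\B(o,2n)$, so that there are finitely many configurations.

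Let $\kappa=\lceil100\gamma2^D\rceil$ and let $J$ be as in Proposition \ref{prop:surgery}. Set $C_1=20\gamma(b+\kappa+2)^D$ and $C_2=100\gamma4^D$. Starting from $a_1=1$, choose $a_{j+1}>a_j$ recursively so that
\begin{equation}\label{eq:scales}
\frac{C_1C_2\,(2\beta)^{v_j}}{a_{j+1}-a_j}\le\frac{\epsilon}{2J},\qquad\text{where }v_j=100\gamma(a_j+2)^D.
\end{equation}
Let $n\ge\max(a_J,10b)$ and $\omega\in\mathcal R_{2n}$. Call $i\in[n+b,2n)$ \emph{admissible} if it is not a $b$-return and $g(x_i)\le100\gamma$. There are at least $n-b-n/5-n/5\ge n/2$ admissible indices. For each of them, Proposition \ref{prop:surgery} provides $j$, $S$ and $\omega'=\omega\setminus S$. By $(i)$, the orbit of $o$ in $\omega'$ begins with $x_0,\dots,x_{i-b}$. Hence $\omega'\in\mathcal R_n$. By (D), $\P(\omega)\le\beta^{v_j}\P(\omega')$.

We now fix $\omega'$ and $j$, and count the pairs $(\omega,i)$ which lead to them. Let $\Gamma'$ be the longest $b$-regular initial part, with at most $2n$ terms, of the orbit of $o$ in $\omega'$. The set $N=\B(\Gamma',b+\kappa+2)$ is determined by $\omega'$, and $\#N\le C_1n$. Since $\Gamma'$ contains $x_0,\dots,x_{i-b}$, the set $N$ contains $\B(\{x_0,\dots,x_i\},\kappa+2)$. By $(ii)$, $x_i$ is within distance $2$ of an $(N,a_{j+1}-a_j)$-confluence $y$ of $\omega'$.

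Lemma \ref{lem:sparse} leaves at most $C_1n/(a_{j+1}-a_j)$ choices for $y$. Given $y$, there are at most $C_2$ choices for $x_i$, because $\B(y,2)\subset\B(x_i,4)$ for any one of them. Given $x_i$, there are at most $2^{v_j}$ choices for $S$. These data determine $(\omega,i)$. Summing over all pairs and using \eqref{eq:scales}, we get
\[
\frac n2\,\P(\mathcal R_{2n})\le\P(\mathcal R_n)\sum_{j\le J}\frac{C_1n\,C_2\,(2\beta)^{v_j}}{a_{j+1}-a_j}\le\frac{\epsilon n}2\,\P(\mathcal R_n).
\]
\end{dem}

\subsection{Conclusion (Step 4)}

Let $J'=\lceil100\gamma2^D\rceil$, and let $1=b_1<\dots<b_{J'+1}$ be integers chosen below. Suppose that the event of Theorem \ref{theo:discrete} occurs, with $n\ge4b_{J'+1}$.

At most $2^D\gamma n$ pairs $l<i<n$ satisfy $x_l\in\B(x_i,2)$. So for some $j\le J'$, at most $n/100$ of them have $i-l\in[b_j,b_{j+1})$. Flag the index $i$ of each of these pairs, and write $b=b_j$ and $m=b_{j+1}$. In any piece $x_u,\dots,x_{u+m-1}$ of the orbit, every $b$-return of the piece is flagged.

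Recall the maximal inequality for a finite non-negative sequence with sum $s$: at most $s/\alpha$ indices start an interval on which the average exceeds $\alpha$. (Cover these indices by disjoint such intervals, from left to right.) Apply it to $g(x_i)$ with $\alpha=10\gamma$, and to the flags with $\alpha=1/10$. We find that $\mathcal R^b_m(x_u)$ occurs for at least $n-m-n/10-n/10\ge n/2$ indices $u$. Each of these has $g(x_u)\le10\gamma$.

Put $\Lambda=20\gamma(3m)^D$ and $t=\lceil n/\Lambda\rceil$. Among these vertices $x_u$ we can greedily select $t$ at pairwise distance more than $3m$. List them as $v_1,\dots,v_t$ in the order of the orbit. Then $v_1\in\B(o,n)$, and the distances between consecutive terms add up to at most $n$. Since $g(o)\le\gamma n$ and $g(v_l)\le10\gamma$, the number of possible lists is at most
\[
\gamma n^{D+1}\,e^{n/\Lambda}\Big(\sum_{r\ge1}10\gamma\, r^De^{-r/\Lambda}\Big)^{t-1}\le\gamma n^{D+1}\big(C_3\Lambda^{D+1}\big)^t,
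\]
where $C_3=C_3(D,\gamma)$. For a given list, the events $\mathcal R^b_m(v_l)$ are independent by (I). By Proposition \ref{prop:regular}, once $b=b_j$ is known we can choose $m=b_{j+1}$ so large that $C_3\Lambda^{D+1}\P(\mathcal R^b_m(v))\le1/2$ for all $v$. The contribution of $j$ is then at most $\gamma n^{D+1}2^{-n/\Lambda}$. Summing over $j\le J'$ proves Theorem \ref{theo:discrete}. \hfill$\square$

\section{Proof of Theorems \ref{theo:visible} and \ref{theo:finite}}\label{sec:continuum}

\subsection{Sketch of the proof}

We realize $\X$ as a thinning of a denser process and set aside some isolated traps, which will never be deleted. They confine each grain to an envelope, whichever other grains are removed. This turns the dynamics into a stable rule on a random graph (Step 1). The envelopes play a role similar to that of the augmented grains in \cite{CDG}. They are small and locally determined (Step 2), and the edges of the graph are short (Step 3). The graph has polynomial growth on average along all paths (Step 4). Theorem \ref{theo:discrete} then gives a decay faster than any power, and a covering argument makes it exponential (Step 5).

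A function of $n$ is called \textbf{negligible} if it is $O(n^{-q})$ for every $q$.

\subsection{Reduction to a stable rule (Step 1)}

Let $\X^+$ be a Poisson process with intensity $2\lambda\nu$, whose grains carry independent uniform labels in $\{0,1\}$. We take for $\X$ the grains with label $1$. The results of Section \ref{sec:existence} apply to $\X^+$. We define a set $\A\subset\X$ and times $\sigma(x)$ separately for the two theorems.

\medskip\noindent\textbf{Case I (Theorem \ref{theo:visible}).} Take $\mathcal T$ from Definition \ref{def:visible}. An \emph{isolated trap} is a connected component of the intersection graph of the sets $G(x,t_0)$, $x\in\X^+$, which belongs to $\mathcal T$. It is \emph{active} if all its labels equal $1$. Let $\A$ be the union of the active traps. For $x\in\A$ put $\sigma(x)=t_0$. For the other grains, let $\sigma(x)$ be the first time at which $H(x,\cdot)$ meets $\Sigma(L)$ for some active trap $L$. By isolation, $\sigma(x)\ge t_0$.

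The grains of an isolated trap $L$ have the same lifetimes in every $\varphi$ with $L\subset\varphi\subset\X^+$. Otherwise Lemma \ref{lem:disagree}, with $\varphi'=L$, would join $L$ to another grain by time $t_0$. Call $\varphi$ \textbf{guarded} if $f_\varphi\le\sigma$ on $\varphi$. We have just seen that every $\varphi$ containing $\A$ is guarded.

\medskip\noindent\textbf{Case II (Theorem \ref{theo:finite}).} Let $t_0$ be the given time and freeze all the branches after time $t_0$. Then $\Sigma_{t_0}$ is the set $\Sigma$ of the frozen model, in which all finite lifetimes are at most $t_0$. We work with this model and use no traps. We put $\A=\emptyset$, $\sigma\equiv t_0$ and $n_0=r_0=1$, and we call every $\varphi\subset\X^+$ guarded.

\medskip
In both cases, the \textbf{envelope} of $x$ is $G(x,\sigma(x))$ and its \textbf{reach} is $\varrho(x)=\rad(x,\sigma(x))$. A descending chain of $\X^+$ is \textbf{confined} if $t_1\le\sigma(x_1)$ and $s_i\le\sigma(x_i)$ for $i\ge2$. In a guarded configuration, stopped grains lie in their envelopes and each hit is a confined chain. For two guarded configurations, the chain of Lemma \ref{lem:disagree} is confined.

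Let $\mathcal V=\X^+\setminus\A$. Define $\mathcal H$ by joining two grains of $\mathcal V$ if they are the two ends of a confined chain, or belong to the same isolated trap. Lemma \ref{lem:edges} will show that $\mathcal H$ is a.s.\ locally finite. For $x\in\omega\subset\mathcal V$, let $h_\omega(x)$ be the grain hit by $x$ in $\omega\cup\A$, if this grain exists and lies in $\omega$. Otherwise let $h_\omega(x)=x$.

\begin{lem}\label{lem:rule}
This rule is stable. Given the unlabelled process $\X^+$ and the set $\A$, the random set $\omega=\X\setminus\A$ satisfies {\rm(I)} and {\rm(D)} with $\beta=1$.
\end{lem}

\begin{dem}
Let $\omega'\subset\omega$, and let $f'$ and $f$ be the lifetime functions of $\omega'\cup\A$ and $\omega\cup\A$. Suppose $h_{\omega'}(x)\ne h_\omega(x)$. We look for a released vertex in $\B(x,1)$.

If $f(x)\ne f'(x)$, take the chain of Lemma \ref{lem:disagree}. Its grain $x_{n-1}$ hits a grain of $\omega\setminus\omega'$. It is not in $\A$, whose grains only hit each other. So it is released, and it lies in $\B(x,1)$.

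If $f(x)=f'(x)$, then $x$ hits some grain $y$ in $\omega\cup\A$ but not in $\omega'\cup\A$. If $y$ has been deleted, $x$ is released. Otherwise the hit occurs at a point of $H(y,s)$ with $f'(y)<s\le f(x)\wedge f(y)$. Apply Lemma \ref{lem:disagree} to $y$. The resulting chain does not contain $x$, so we may put $x$ in front of it and conclude as before.

Under the conditioning, the labels outside isolated traps are independent and uniform. Independently, the labels of each inactive isolated trap $L$ are uniform on $\{0,1\}^L\setminus\{(1,\dots,1)\}$. This set is closed under changing a $1$ into a $0$, which gives (D). Each such $L$ is a clique of $\mathcal H$, which gives (I).
\end{dem}

\subsection{Envelopes are small and local (Step 2)}

The definitions of $\A$, $\sigma$ and $\varrho$ make sense for any labelled configuration.

\begin{lem}\label{lem:reach}
Restrict $\X^+$ to the germs lying in a deterministic set which contains $B(0,2s)$, and add an independent labelled grain $x$ with germ $0$. Then $\P(\varrho(x)>s)\le\psi(s)$, where $\psi$ is negligible and does not depend on the set. Under {\rm(Exp)} one can take $\psi(s)=Ce^{-cs}$.
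\end{lem}

\begin{dem}
Case II is immediate. In Case I, let $n=\lfloor s\rfloor$ be large. At an acceptable cost in probability, we may fix $x$ satisfying the event of Definition \ref{def:visible} and $\rad(x,t_0)\le c_0n/2$. We can then select $m\ge cn$ of the points $p$ so that the balls $Q=\overline B(p,r_0+1)$ avoid $G(x,t_0)$ and lie in disjoint annuli centered at $0$. A set $G(y,t_0)$ meets at most $C(1+\rad(y,t_0))$ of these balls.

Call $y$ \emph{inner} for $Q$ if $G(y,t_0)\subset Q$. Call $Q$ \emph{armed} if its inner grains form a trap $L\in\mathcal T$ with labels $1$ such that $\Sigma(L)$ meets $G_n$. The balls are armed independently, each with probability at least $e^{-2\lambda\Leb(Q)}\lambda^{n_0}c_0/n_0!$. Call $Q$ \emph{clear} if every $y$ such that $G(y,t_0)$ meets $Q$ is inner for $Q$. Which balls are clear depends only on the grains that are inner for no ball, so it is independent of which balls are armed. If some ball is armed and clear, then $\varrho(x)\le n$. It therefore suffices to find $cm$ clear balls.

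The mean number of sets $G(y,t_0)$ meeting a given ball is at most a constant $\mu$. Let $\eta=e^{-\mu}/4$ and fix a large $\ell$. The grains with $\rad(y,t_0)\le\ell$ leave each ball clear with probability at least $4\eta$. These events split into $C\ell$ families of independent events. So at least $2\eta m$ of them occur, outside a probability $Ce^{-cm}$.

Let $W$ be the sum, over the grains with $\rad(y,t_0)>\ell$, of the number of balls met by $G(y,t_0)$. This is a compound Poisson variable, whose $k$-th cumulant is at most
\[
C^{k+1}m\;\E\big((1+\rad(t_0))^{d+k}\,\1_{\rad(t_0)>\ell}\big).
\]
For large $\ell$ its mean is at most $\eta m/2$. Its central moment of order $2q$ is $O(m^q)$, so $\P(W>\eta m)$ is negligible. Under (Exp), fix a small $\alpha>0$ and then take $\ell$ so large that $\log\E(e^{\alpha W})\le\alpha\eta m/2$. This gives $\P(W>\eta m)\le e^{-\alpha\eta m/2}$. Outside these events, at least $\eta m$ balls are clear.
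\end{dem}

A \emph{scale} is a power of $2$ larger than a sufficiently large constant. For $z\in\R^d$ and a scale $r$, let $\X^+_{z,r}$ be the labelled process restricted to the germs in $B(z,10r)$. Quantities computed in $\X^+_{z,r}$ are called \emph{local}. For $s\le r$, let $E(z,r,s)$ be the event that
\begin{itemize}
\item some $x\in\X^+_{z,r}$ has $\rad(x,t_0)>s$, or
\item some grain with germ in $B(z,5r)$ has local reach larger than $s$.
\end{itemize}
This event depends only on $\X^+_{z,r}$. By Lemma \ref{lem:reach} and the Mecke formula, after enlarging $\psi$ if necessary,
\begin{equation}\label{eq:E}
\P(E(z,r,s))\le Cr^d\psi(s).
\end{equation}
Write $E(z,r)=E(z,r,r)$. We say that $z$ is \textbf{$r$-quiet} if $E(z,r')$ fails at all scales $r'\ge r$.

\begin{lem}\label{lem:quiet}
Let $z$ be $r$-quiet.
\begin{itemize}
\item[$(a)$] The isolated traps whose trace at time $t_0$ meets $B(z,6r)$ are the same in $\X^+$ and in $\X^+_{z,r}$. For germs in $B(z,5r)$, the local and true values of $\sigma$ agree.
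\item[$(b)$] Every envelope which meets $B(z,3r)$ has its germ in $B(z,5r)$.
\end{itemize}
\end{lem}

\begin{dem}
Let $r'\ge r$ be a scale. A grain whose germ is at a distance in $[10r',20r')$ from $z$ has radius at most $2r'$ at time $t_0$. So until time $t_0$, no grain outside $\X^+_{z,r}$ enters $B(z,8r)$. Traps have diameter at most $r_0\le r$, and the local envelopes in question lie in $B(z,6r)$. This proves $(a)$. By $(a)$ at scale $2r'$, a grain whose germ is at a distance in $[5r',10r')$ has reach at most $2r'$. This proves $(b)$.
\end{dem}

The next covering lemma will be used twice. It is a finite-size criterion in the spirit of \cite{Gouere}. A set \emph{crosses} $(z,M)$ if it contains a path from $B(z,M/4)$ to $\partial B(z,M/2)$.

\begin{lem}\label{lem:cover}
There are $\delta>0$ and $M_0$ with the following property. Let $\Xi$ be a random set and $M\ge M_0$ a scale. Suppose that for each $z$ there is an event $F(z)$, depending only on $\X^+_{z,M}$ and of probability at most $\delta$, which occurs whenever $z$ is $M$-quiet and $\Xi$ crosses $(z,M)$. Then the probability that $\Xi$ contains a path from $B(0,1)$ to $\partial B(0,n)$ is negligible. Under {\rm(Exp)} it is at most $Ce^{-cn}$.
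\end{lem}

\begin{dem}
For $z\in\frac M{4d}\Z^d$ and a scale $r\ge M$, call the ball $B(z,10r)$ \emph{bad} if $E(z,r)$ occurs, or if $r=M$ and $F(z)$ occurs. Disjoint balls are bad independently. If $n>M+1$, a path as in the statement is covered by bad balls, hence by finitely many of them. By Vitali's lemma, it is covered by the triples of a disjoint subfamily. From this subfamily we extract distinct balls $B(z_i,10r_i)$, $i\le m$, such that the first triple meets $B(0,1)$, consecutive triples meet, and $60\sum r_i\ge n-1$.

Given the radii, there are at most $\prod_iC_d(r_i/M)^{2d}$ choices for the centers. Let $w(r)$ be $C_d(r/M)^{2d}$ times the supremum over $z$ of the probability that $B(z,10r)$ is bad. The probability to be estimated is at most
\[
\sum_{m\ge1}\ \sum_{r_1+\dots+r_m\ge(n-1)/60}w(r_1)\cdots w(r_m).
\]
By \eqref{eq:E}, we can choose $\delta$ and $M_0$ so that $\sum_rw(r)\le1/2$. For every $q\ge1$, Markov's inequality bounds the last display by
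\[
Cn^{-q}\sum_mm^q2^{1-m}\sum_rr^qw(r),
\]
and both series converge. Under (Exp), we have $\sum_re^{\alpha r}w(r)<1$ for a small $\alpha>0$, which gives the exponential bound.
\end{dem}

\subsection{Edges are short (Step 3)}

Lemma \ref{lem:chains} controls chains up to a fixed time $T$. We first choose $T$ so that what happens later is subcritical. Call $x$ \textbf{late} if $\sigma(x)\ge T$, and let $\Xi$ be the union of the envelopes of late grains.

In Case II take $T=t_0+1$, so that $\Xi=\emptyset$. In Case I fix a scale $M\ge M_0$. Let $F(z)$ be the event that some grain with germ in $B(z,5M)$ has $\rad(x,T)\le M$. Since grains are unbounded, we can fix $T$ such that $\P(F(z))\le\delta$. If $z$ is $M$-quiet, an envelope meeting $B(z,M)$ has its germ in $B(z,5M)$ and reach at most $M$. If it is late, $F(z)$ occurs. So the conclusion of Lemma \ref{lem:cover} holds for $\Xi$.

For a scale $r$, let $E'(z,r)$ be the union of the following events, which depend only on $\X^+_{z,r}$:
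\begin{enumerate}
\item $E(z,r,r^{1/8})$;
\item $\X^+_{z,r}$ has more than twice its mean number of grains;
\item $\X^+_{z,r}$ contains a descending chain with $t_1\le T$ and at least $r^{1/4}$ grains;
\item the local envelopes of the locally late grains with germs in $B(z,5r)$ contain in their union a path of diameter at least $r^{1/4}$.
\end{enumerate}

\begin{lem}\label{lem:edges}
The probability $\P(E'(z,r))$ is negligible in $r$. Suppose that $z$ is $r$-quiet and that $E'(z,r)$ fails. If one end of a confined chain has its germ in $B(z,r)$, then all the germs of the chain are within distance $\sqrt r$ of each other.
\end{lem}

\begin{dem}
The first three events are handled by \eqref{eq:E}, a Poisson bound and Lemma \ref{lem:chains}. If the fourth occurs and $z$ is $r$-quiet, the path lies in $\Xi\cap B(z,6r)$. We conclude by stationarity and a union bound over $Cr^d$ unit balls.

Consider first a confined chain whose germs all lie in $B(z,5r)$. Put $s_1=t_1$. The grains with $s_i\ge T$ form an initial part of the chain. They are late and consecutive envelopes meet, so their germs are within $r^{1/4}$ of each other. The remaining grains form a chain with times below $T$, so there are fewer than $r^{1/4}$ of them. Consecutive germs are at most $2r^{1/8}$ apart. The set of germs thus has diameter at most $r^{1/4}+2r^{3/8}\le\sqrt r$.

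In general, apply this to the longest subchain which contains the given end and has all its germs in $B(z,5r)$. Its envelopes lie in $B(z,2r)$. By Lemma \ref{lem:quiet}$(b)$, it is the whole chain.
\end{dem}

For $z\in\Z^d$, let $R(z)$ be the smallest scale such that $E'(z,r)$ fails at all scales $r\ge R(z)$. It has a negligible tail, and $z$ is $R(z)$-quiet. For $r\ge R(z)$, every edge of $\mathcal H$ with an end in $B(z,r)$ has Euclidean length at most $\sqrt r$.

Let $x\in\mathcal V$ have its germ in $z+[0,1)^d$. If $r\ge\max(R(z),4k^2)$, all the germs of $\B(x,k)$ lie in $B(z,r)$, which contains at most $Cr^d$ germs. Taking $D=2d$, we obtain
\begin{equation}\label{eq:g}
g(x)\le CR(z)^d.
\end{equation}

\subsection{Polynomial growth along paths (Step 4)}

We use the covering argument for greedy lattice animals of \cite{CGGK}. An \emph{animal} is a finite connected subset of $\Z^d$ containing $0$.

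\begin{lem}\label{lem:animal}
For each $\eta>0$ there is a scale $r_1$ such that, outside a probability negligible in $n$, every animal $A$ with $\#A\ge n$ satisfies
\[
\sum_{z\in A}R(z)^{2d}\,\1_{R(z)>r_1}\le\eta\,\#A.
\]
\end{lem}

\begin{dem}
If $R(z)>r_1$, then $E'(z,R(z)/2)$ occurs. Also $\sum_{r\ge r_1}(2r)^{2d}r^{-3d}\to0$ as $r_1\to\infty$. So it suffices to show that, outside a probability negligible in $m$, all animals of size $m$ and all scales $r\ge r_1$ satisfy
\begin{equation}\label{eq:count}
\#\{z\in A:E'(z,r)\text{ occurs}\}\le20^d\,m\,r^{-3d}.
\end{equation}
For the scales $r>m^{1/(8d)}$, a union bound shows that $E'(z,r)$ occurs for no $|z|\le m$, outside a negligible probability.

For a smaller scale, let $\ell=r^{4d}\le\sqrt m$ and tile $\Z^d$ by cubes of side $\ell$. An animal of size $m$ meets a connected family of at most $Cm/\ell$ cubes, and there are at most $e^{Cm/\ell}$ such families. Split the sites of a family into classes modulo $20r$. In each class the events $E'(z,r)$ are independent, and there are at most $Cm\ell^{d-1}$ of them. If \eqref{eq:count} fails, at least $m/\ell$ of them occur in some class. This has probability at most
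\[
(20r)^d\,e^{Cm/\ell}\,\big(C\ell^d\,\P(E'(0,r))\big)^{\lceil m/\ell\rceil}\le(20r)^de^{-\sqrt m},
\]
provided that $r_1$ is large enough. Summing over $r$ ends the proof.
\end{dem}

\begin{lem}\label{lem:growth}
There is $\gamma$ such that, outside a probability negligible in $n$, every self-avoiding path $x_0,\dots,x_{n-1}$ of $\mathcal H$ with $\xi_{x_0}\in[0,1)^d$ satisfies $\sum_ig(x_i)\le\gamma n$.
\end{lem}

\begin{dem}
Let $Z$ be the set of $z\in\Z^d$ such that $z+[0,1)^d$ contains a germ of the path. The edge by which the path first enters this cube has length at most $\sqrt{R(z)}$. So $Z$ is contained in an animal $A$ with
\[
n\le\#A\le n+C_4\sum_{z\in Z}R(z).
\]
Apply Lemma \ref{lem:animal} with $\eta=1/(2C_4)$. Since $\#Z\le n$, we get $\#A\le2(1+C_4r_1)n$. The cube of $z$ contains at most $CR(z)^d$ germs. By \eqref{eq:g},
\[
\sum_ig(x_i)\le C\sum_{z\in Z}R(z)^{2d}\le C\big(r_1^{2d}n+\eta\,\#A\big)\le\gamma n.
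\]
\end{dem}

\subsection{Conclusion (Step 5)}

\textbf{Forward sets.} Let $\omega=\X\setminus\A$. A forward set of $\X$ consists of an orbit of $h_\omega$, possibly empty, and at most $n_0$ grains of $\A$. Condition as in Lemma \ref{lem:rule}, and apply Theorem \ref{theo:discrete} to each vertex with germ in $[0,1)^d$. The constants in that theorem do not depend on the graph, and the mean number of such vertices is at most $2\lambda$. Together with Lemma \ref{lem:growth}, this shows that
\[
\P\big(\exists x\in\X:\ \xi_x\in[0,1)^d,\ \#\For(x)\ge n\big)
\]
is negligible.

Let $\Delta(x)$ be the diameter of the union of the stopped grains of $\For(x)$. If $r\ge R(0)$ is a scale, all the envelopes meeting $B(0,3r)$ have reach at most $r^{1/8}$. In that case $\xi_x\in[0,1)^d$ and $\#\For(x)\le\sqrt r$ imply $\Delta(x)\le r$. So the maximum of $\Delta$ over the germs in a unit cube has a negligible tail. Summing over the cubes, we find that outside a probability negligible in $u$,
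\begin{equation}\label{eq:Delta}
\Delta(x)\le\tfrac1{10}\max(u,|\xi_x|)\qquad\text{for all }x\in\X.
\end{equation}

\medskip\noindent\textbf{Moments.} The stopped grains form a locally finite family of compact path-connected sets, by Lemma \ref{lem:quiet}. If two of them intersect, one hits the other, by \eqref{eq:life}. Each grain hits at most one grain, so two grains in the same component of $\Sigma$ have intersecting forward sets.

Under \eqref{eq:Delta}, for any $v\ge u$, a forward set whose trace meets $B(0,v)$ has its trace inside $B(0,10v/9)$. Using this twice, we see that every component meeting $B(0,u)$ lies in $B(0,2u)$. Hence
\begin{equation}\label{eq:cross}
\P\big(\text{a component of }\Sigma\text{ meets both }B(0,u)\text{ and }\partial B(0,2u)\big)\quad\text{is negligible in }u.
\end{equation}
So $\mathscr C\subset B(0,2u)$ outside a negligible probability. It follows that $\diam\mathscr C$ and the number of germs in $\mathscr C$ have moments of all orders.

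\medskip\noindent\textbf{Exponential decay.} We apply Lemma \ref{lem:cover} to $\Sigma$. Let $M$ be a scale. Let $\varphi_z$ consist of the grains of $\X$ with germs in $B(z,5M)$, together with the active traps of $\X^+_{z,M}$ whose trace at time $t_0$ meets $B(z,6M)$. The event
\[
F(z)=E'(z,M)\cup\{\Sigma(\varphi_z)\text{ crosses }(z,M)\}
\]
depends only on $\X^+_{z,M}$.

Suppose that $z$ is $M$-quiet and that $E'(z,M)$ fails. By Lemma \ref{lem:quiet}$(a)$, in Case I the set $\varphi_z$ contains, with each of its grains, the active trap which contains this grain or defines its time $\sigma$. So $\varphi_z$ is guarded. If a grain with germ in $B(z,M)$ had different lifetimes in $\varphi_z$ and in $\X$, Lemma \ref{lem:disagree} would give a confined chain from it to a germ outside $B(z,5M)$. Lemma \ref{lem:edges} forbids this. The envelopes of the grains with germs outside $B(z,M)$ miss $\overline B(z,M/2)$. Therefore $\Sigma$ and $\Sigma(\varphi_z)$ coincide in $\overline B(z,M/2)$.

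It follows that $F(z)$ occurs whenever $z$ is $M$-quiet and $\Sigma$ crosses $(z,M)$. It also follows that
\[
\P(F(z))\le\P(E'(z,M))+\P(z\text{ is not $M$-quiet})+\P(\Sigma\text{ crosses }(z,M)).
\]
By Lemma \ref{lem:edges}, \eqref{eq:E} and \eqref{eq:cross}, this is at most $\delta$ for large $M$. Under (Exp), Lemma \ref{lem:cover} now gives $\P(\diam\mathscr C\ge n)\le Ce^{-cn}$. This completes the proof of Theorems \ref{theo:visible} and \ref{theo:finite}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BCGT} A.-L. Basdevant, D.~Coupier, J.-B. Gou\'er\'e, and M.~Th\'eret.
\newblock The $K$-th nearest neighbor random walk on a Poisson point process gets trapped.
\newblock arXiv:2606.11271, 2026.

\bibitem{BK} R.~M. Burton and M.~Keane.
\newblock Density and uniqueness in percolation.
\newblock {\em Communications in Mathematical Physics}, 121:501--505, 1989.

\bibitem{CDG} D.~Coupier, D.~Dereudre, and J.-B. Gou\'er\'e.
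\newblock Absence of percolation for infinite Poissonian systems of stopped paths.
\newblock arXiv:2409.15824, 2024.

\bibitem{CDL1} D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Absence of percolation for Poisson outdegree-one graphs.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56(2):1179--1202, 2020.

\bibitem{CDL2} D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Existence and percolation results for stopped germ-grain models with unbounded velocities.
\newblock arXiv:2001.08027, 2020.

\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin, and H.~Kesten.
\newblock Greedy lattice animals I: upper bounds.
\newblock {\em The Annals of Applied Probability}, 3:1151--1169, 1993.

\bibitem{DEL} D.~J. Daley, S.~Ebert, and G.~Last.
\newblock Two lilypond systems of finite line-segments.
\newblock {\em Probability and Mathematical Statistics}, 36(2):221--246, 2016.

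\bibitem{DL} D.~J. Daley and G.~Last.
\newblock Descending chains, the lilypond model, and mutual-nearest-neighbour matching.
\newblock {\em Advances in Applied Probability}, 37(3):604--628, 2005.

\bibitem{Gouere} J.-B. Gou\'er\'e.
\newblock Subcritical regimes in the Poisson Boolean model of continuum percolation.
\newblock {\em The Annals of Probability}, 36:1209--1220, 2008.

\bibitem{HM} O.~H\"aggstr\"om and R.~Meester.
\newblock Nearest neighbor and hard sphere models in continuum percolation.
\newblock {\em Random Structures and Algorithms}, 9:295--315, 1996.

\bibitem{Hall} P.~Hall.
\newblock On continuum percolation.
\newblock {\em The Annals of Probability}, 13:1250--1266, 1985.

\bibitem{Hirsch} C.~Hirsch.
\newblock On the absence of percolation in a line-segment based lilypond model.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 52:127--145, 2016.

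\bibitem{JT} B.~Jahnel and A.~T\'obi\'as.
\newblock Absence of percolation in graphs based on stationary point processes with degrees bounded by two.
\newblock {\em Random Structures and Algorithms}, 62:240--255, 2023.

\bibitem{LP} G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson process}.
\newblock Cambridge University Press, 2017.

\bibitem{MP} P.~M\"orters and Y.~Peres.
\newblock {\em Brownian motion}.
\newblock Cambridge University Press, 2010.

\end{thebibliography}
\end{document}
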